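# Sharp Hölder estimates and interior smoothness for the steady cutoff Boltzmann equation in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady cutoff Boltzmann equation with in-flow boundary data, for all potentials $-3<\gamma\le1$. In any bounded convex domain, $C^\beta$ data with $0<\beta\le1$ give $C^\beta$ solutions, with Hölder constant $O(\operatorname{dist}(x,\partial\Omega)^{-\beta})$. Both the exponent and the weight are optimal. If the domain is smooth and strictly convex and the angular kernel is smooth, then smooth data give solutions in $C^\infty(\Omega\times\mathbb R^3)$. Neither result needs smallness.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^3$ be bounded, open and convex. Write $z=(x,v)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. For $x\in\Omega$ and $v\ne0$ put
$$t_b=\sup\{s:x-sv\in\Omega\},\qquad x_b=x-t_bv .$$
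The incoming boundary $\Gamma_-$ is the set of all points $(x_b,v)$. We consider
$$v\cdot\nabla_xF=Q_+(F,F)-\nu(F)F\ \text{ in }\Omega\times\mathbb R^3,\qquad F=\varphi\ \text{ on }\Gamma_-,\tag{1.1}$$
where
$$Q_+(f,g)=\iint |v-v_*|^\gamma b(\vartheta)f(v')g(v_*')\,d\omega\,dv_*,\qquad \nu(f)=\iint |v-v_*|^\gamma b(\vartheta)f(v_*)\,d\omega\,dv_* .$$
Here $v'=v+((v_*-v)\cdot\omega)\omega$, $v_*'=v+v_*-v'$, and $\cos\vartheta=|(v-v_*)\cdot\omega|/|v-v_*|$. We assume $-3<\gamma\le1$ and Grad's cutoff $0\le b\le C\cos\vartheta$.

A solution is a function satisfying (1.1), integrated along characteristics, almost everywhere. All conclusions hold after modification on a null set.

Fix $w(v)=\langle v\rangle^\tau e^{a|v|^2}$, with $a>0$ and $\tau\ge0$, and with $\tau>0$ if $\gamma=1$. Our only hypothesis on the solution is
$$\langle v\rangle w|F|\le A_0,\qquad \nu(F)\ge c_0>0\ \text{ on }\Omega\times\{|v|\le2\}.\tag{H}$$
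The constant $A_0$ may be large. The second condition follows from the first if $F\ge0$, $\int b>0$, and $\varphi$ has a positive lower bound for $1\le|v|\le2$. Indeed, then $F\ge e^{-C}\varphi(x_b,v)$ for these velocities.

### Previous results

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=M+M^{1/2}f$ and $\varphi=M+M^{1/2}f_0$.

Wu and Wang [WW], extending Chen's linear result [C], treat $-3<\gamma<0$ in smooth strictly convex domains. Let $w_1=\langle v\rangle^{s}e^{a_1|v|^2}$ with $s>3+|\gamma|$ and $0<a_1<1/8$. For small $\|w_1f_0\|_\infty$ they construct a solution with $\|w_1f\|_\infty\lesssim\|w_1f_0\|_\infty$. If $f_0$ is $\beta$-Hölder, they prove
$$|f(z_1)-f(z_2)|\le C\left(\frac{|z_1-z_2|}{\min_i d(x_i)^2}\right)^{\min\{\alpha,\beta\}}\quad\text{for }0<\alpha<\min\{1,3+\gamma\}.\tag{1.2}$$

The other closest results also concern solutions near a Maxwellian.

- Chen, Hsia and Kawagoe [CHK] obtain weighted bounds on first derivatives for $0\le\gamma\le1$ and $b=C\cos\vartheta$, in $C^2$ domains of positive curvature.
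- Kawagoe [K] drops the curvature assumption. He obtains $H_x^{1-}$ regularity for $-2\le\gamma\le1$, and $H_x^{((4+\gamma)/2)-}$ regularity for $-3<\gamma<-2$.
- Chen and Jin [CJ] obtain weighted $C^1$ bounds for the hard-sphere Vlasov–Poisson–Boltzmann system with in-flow data.
- Chen and Kim [CK] prove $C^{1,\beta}$ regularity, $\beta<1$, for hard spheres with diffuse reflection. This is the highest order of regularity we know of for this type of problem.

Second normal derivatives can fail to exist at the boundary [GKTT]. We know of no earlier result giving second derivatives in the interior.

### New results

**Theorem 1.** Let $\Omega$ be any bounded convex domain and let $0<\beta\le1$. Suppose that, on $\Gamma_-$,
$$\langle v\rangle w|\varphi|\le A_0,\qquad |(w\varphi)(z_1)-(w\varphi)(z_2)|\le A_0|z_1-z_2|^\beta .$$
Then every solution of (1.1) satisfying (H) obeys
$$|(wF)(z_1)-(wF)(z_2)|\le C\left(\frac{|z_1-z_2|}{\min_i d(x_i)}\right)^{\beta},\qquad z_1,z_2\in\Omega\times\mathbb R^3 .$$

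**Theorem 2.** Suppose the convex domain is $\Omega=\{\rho>0\}$, where $\rho\in C^\infty(\mathbb R^3)$ and $\nabla^2\rho$ is negative definite on $\overline\Omega$. Let $b=b_0(\cos^2\vartheta)\cos\vartheta$ with $b_0\in C^\infty([0,1])$. Let $k\ge1$, and let $\varphi$ be the restriction of a $C^k$ function on $\mathbb R^6$ such that
$$w\langle v\rangle^{|j|}|\partial_x^i\partial_v^j\varphi|\le A_0\qquad(|i|+|j|\le k).$$
Then every solution of (1.1) satisfying (H) lies in $W^{k,\infty}_{\rm loc}(\Omega\times\mathbb R^3)$, and
$$w\,|\partial_x^i\partial_v^jF|\le C\,d^{-|i|-|j|}\,(d+|v|)^{-|j|}\qquad(|i|+|j|\le k).$$
In particular, if $\varphi$ satisfies such a bound for every $k$, then $F\in C^\infty(\Omega\times\mathbb R^3)$, including at $v=0$.

The constants depend only on $\Omega,\gamma,b,w,A_0,c_0$, and on $\beta$ or $k$. Theorem 2 includes hard spheres.

**Corollary 3.** Under the hypotheses of [WW], estimate (1.2) improves, for every $-3<\gamma<0$ and $0<\beta\le1$, to
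$$|f(z_1)-f(z_2)|\le C\left(\frac{|z_1-z_2|}{\min_i d(x_i)}\right)^\beta .$$
The exponent cannot be increased if $C$ is to depend only on the bounds for the data. The factor $d^{-\beta}$ cannot be replaced by $o(d^{-\beta})$, even for smooth data. If $b$ is as in Theorem 2 and $\varphi$ is a wall Maxwellian with smooth temperature close to $1$, then the solution is $C^\infty$ in $\Omega\times\mathbb R^3$.

We do not address existence for large data, or diffuse reflection.

**Method and credits.** Sections 2 and 3 reduce regularity to pointwise derivative bounds whose constants need not be small. They use the double iteration of Vidav and Guo [G], velocity averaging [GLPS], and a version of Lions's compactness of the gain term [L]. Freezing a smooth part of the solution resembles the Galerkin argument of [HR]. The main new ingredient is the system of anisotropic scales in Section 5, which both transport and collisions preserve to all orders.

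## 2. Two lemmas

Fix $k\ge1$, with $k=1$ for Theorem 1. Put $u=v'-v$ and $\eta=v_*'-v$. Then $u\cdot\eta=0$ and $v_*=v+u+\eta$. With $V=(|u|^2+|\eta|^2)^{1/2}=|v-v_*|$, we have $|u|=V\cos\vartheta$ and $|\eta|=V\sin\vartheta$. Moreover
$$|v'|^2+|v_*'|^2=|v|^2+|v_*|^2\ge|v|^2.\tag{2.1}$$
Carleman's representation reads
$$Q_+(f,g)(v)=\int K(u,\eta)f(v+u)g(v+\eta)\,d\pi,\qquad K=\frac{2V^{\gamma-1}b(\vartheta)}{\cos\vartheta}\lesssim V^{\gamma-1},$$
where
$$d\pi=\delta(u\cdot\eta)\,du\,d\eta=|u|^{-1}du\,d\eta_{u^\perp}=\tfrac12|u|\,dv_*\,d\omega .$$

Let $d\mu=\langle v\rangle^{-4}dv$, a finite measure. For $h\ge0$ define
$$\mathcal Kh(v)=\frac{w(v)}{\langle v\rangle}\int\langle v_*\rangle^kV^{\gamma-1}\frac{h(v')+h(v_*')}{w(v')w(v_*')}\,d\pi+\frac1{\langle v\rangle}\int V^\gamma\frac{h(v_*)}{w(v_*)}\,dv_*,$$
$$\mathcal Sh(x,v)=\langle v\rangle\int_0^{t_b}e^{-cs}(1-s/t_b)^{-\theta}h(x-sv,v)\,ds,\qquad c=c_0/4.$$

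**Lemma 4.** There is $p\in(1,\infty)$ such that
$$\|\mathcal Kh\|_\infty\lesssim\|h\|_{L^p(\mu)}.\tag{2.2}$$
Set $\theta=1-\frac1{2p}$ and $\mathcal L=L^{16p}(\Omega\times\mathbb R^3,dx\,d\mu)$. Then $\mathcal S$ is bounded on $L^\infty$, and
$$\|(\mathcal K\mathcal S)^2h\|_\infty\lesssim\|h\|_{\mathcal L}.\tag{2.3}$$

*Proof.* For large $p$, the second term of $\mathcal K$ satisfies (2.2) by Hölder's inequality. In the first term it suffices, by symmetry, to treat $h(v')$.

By (2.1),
$$\frac{w(v)}{w(v')w(v_*')}=\Lambda^\tau e^{-a|v_*|^2},\qquad \Lambda=\frac{\langle v\rangle}{\langle v'\rangle\langle v_*'\rangle}\le\min\left\{1,\frac{\sqrt2}{\min(\langle v'\rangle,\langle v_*'\rangle)}\right\}.$$
Put $\tau_1=\min(\tau,1)$. Since $v'=v_*-\eta$ and $v_*'=v_*-u$,
$$\Lambda^\tau\lesssim\frac{\langle v_*\rangle\langle V\rangle^{-\tau_1}}{\sin\vartheta\cos\vartheta}.$$
Integrating first over $\eta\in u^\perp$ gives
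$$\int h(v')^p\,|u|\langle v'\rangle^{-4}e^{-a|v_*|^2}d\pi\lesssim\|h\|^p_{L^p(\mu)}.$$
By Hölder's inequality, it remains to bound
$$\langle v\rangle^{-p'}\int\big(\langle v_*\rangle^kV^{\gamma-1}\Lambda^\tau\big)^{p'}\big(\langle v'\rangle^4/|u|\big)^{p'-1}e^{-a|v_*|^2}d\pi .$$
For $p'<3/2$ the angular integral converges. Using $\langle v'\rangle\le\langle v\rangle\langle v_*\rangle$, the expression is at most
$$C\langle v\rangle^{3p'-4}\int V^{(\gamma-2)p'+2}\langle V\rangle^{-\tau_1p'}e^{-a|v_*|^2/2}dv_* .$$
As $p'\downarrow1$, the exponent of $V$ tends to $\gamma>-3$, and the total growth exponent in $v$ tends to $\gamma-1-\tau_1<0$. This proves (2.2).

Next let $q=4p$, so that $\theta q'<1$. Since $|v|t_b\le\operatorname{diam}\Omega$, splitting at $t_b/2$ gives
$$\langle v\rangle\int_0^{t_b}e^{-cs}(1-s/t_b)^{-\theta q'}ds\lesssim1 .$$
Hence $(\mathcal Sh)^q\lesssim\langle v\rangle\int_0^{t_b}e^{-cs}h(x-sv,v)^q\,ds$. So $\mathcal S$ is bounded on $L^q(dx\,d\mu)$ and on $L^\infty$, and therefore on $\mathcal L$. By (2.2), $\mathcal K\mathcal Sh(x,v)\le g(x)$ for some $g$ with $\|g\|_{L^{4q}(\Omega)}\lesssim\|h\|_{\mathcal L}$. Polar coordinates in $v$ give
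$$\int(\mathcal Sg)^q(x,v)\,d\mu\lesssim\int_\Omega\frac{g(y)^q}{|x-y|^2}\,dy\lesssim\|g\|^q_{L^{4q}} .$$
A second use of (2.2) proves (2.3). ∎

**Lemma 5.** Suppose $wf_n$ and $wg_n$ are bounded in $L^\infty(\Omega'\times\mathbb R^3)$ for each $\Omega'\Subset\Omega$. Suppose $v\cdot\nabla_xf_n$ and $v\cdot\nabla_xg_n$ are bounded in $L^\infty_{\rm loc}$. Then, along a subsequence, $Q_+(f_n,g_n)$ and $\nu(f_n)$ converge almost everywhere and in $L^1_{\rm loc}$.

*Proof.* The averaging lemma [GLPS] states that if $h_n$ and $v\cdot\nabla_xh_n$ are bounded in $L^2(\mathbb R^6)$, then $\int h_n\phi\,dv$ is bounded in $H^{1/2}(\mathbb R^3)$ for each $\phi\in C_c^\infty$. Apply it locally, with countably many $\phi$. Along a subsequence, $wf_n(x,\cdot)$ and $wg_n(x,\cdot)$ then converge weakly-$*$ for almost every $x$.

Fix such an $x$ and any $v$. Clearly $\nu(f_n)(x,v)$ converges. In $Q_+$ we may restrict to $R^{-1}\le|u|,|\eta|\le R$, with an error that is small uniformly in $n$. Put $u=s\omega_1$ and $\eta=t\omega_2$. Then
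$$d\pi=st\,\delta(\omega_1\cdot\omega_2)\,ds\,dt\,d\omega_1d\omega_2,$$
and $K$ depends only on $(s,t)$. The truncated bilinear form is thus given by the tensor product of a Hilbert–Schmidt operator with the Funk transform on $L^2(S^2)$.

The Funk transform is compact, since its eigenvalue on spherical harmonics of degree $j$ is $2\pi P_j(0)$, which tends to $0$. So the form converges along weakly convergent sequences. Dominated convergence gives convergence in $L^1_{\rm loc}$. ∎

## 3. A regularity criterion

We work with pairs $U=(G,\nu)$ of functions on $\Omega\times\mathbb R^3$. Set
$$|U|=\frac{w|G|+|\nu|}{\langle v\rangle},\qquad\|U\|=\operatorname{ess\,sup}|U|,\qquad\|U\|_{\mathcal L}=\big\||U|\big\|_{\mathcal L}.$$
Choose $\zeta\in C_c^\infty(\{|v|<2\})$ equal to $1$ for $|v|\le1$. Choose a smooth $\iota$ with $\iota(t)=0$ for $t\ge c_0$ and $t+\iota(t)\ge c_0/2$ for all $t$. Put $\tilde\nu=\nu+\zeta(v)\iota(\nu)$. For boundary data $\psi$ define
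$$\mathcal T_\psi U=\psi(x_b,v)E(t_b)+\int_0^{t_b}E(s)G(x-sv,v)\,ds,\qquad E(s)=e^{-\int_0^s\tilde\nu(x-s'v,v)ds'}.\tag{3.1}$$
The function $H=\mathcal T_\psi U$ solves $v\cdot\nabla_xH=G-\tilde\nu H$. Define
$$\Psi_\psi U=(Q_+(H,H),\nu(H)).$$
By (H), the pair $U_*=(Q_+(F,F),\nu(F))$ satisfies $\mathcal T_\varphi U_*=F$ and $\Psi_\varphi U_*=U_*$.

Suppose $U$ and $w\psi$ stay in bounded sets. Then
$$E(s)\lesssim e^{-2cs}\qquad(0\le s\le t_b).\tag{3.2}$$
For $|v|\le1$ this follows from $\tilde\nu\ge c_0/2$. For $|v|\ge1$ it follows from $\langle v\rangle t_b\lesssim1$. Consequently $wH$ and $\Psi_\psi U$ stay bounded. Taking differences in (3.1) gives, on bounded sets,
$$\begin{aligned}w|\mathcal T_\psi U-\mathcal T_{\psi'}U'|&\lesssim\|w(\psi-\psi')\|_\infty+\mathcal S|U-U'|,\\ |\Psi_\psi U-\Psi_{\psi'}U'|&\lesssim\|w(\psi-\psi')\|_\infty+\mathcal K\mathcal S|U-U'|.\end{aligned}\tag{3.3}$$

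**Lemma 6.** There exist $\varepsilon_0>0$ and a linear operator $P$, given by a compactly supported cutoff followed by mollification, with the following property. Suppose $\|w(\psi-\varphi)\|_\infty\le\varepsilon_0$, and set
$$U_0=0,\qquad W_n=PU_*+(1-P)\Psi_\psi U_n,\qquad U_{n+1}=\Psi_\psi^2W_n .\tag{3.4}$$
Then these sequences are uniformly bounded, and $w\mathcal T_\psi U_n$ converges in $L^\infty$ to a function $wF_\psi$ with
$$\|w(F_\psi-F)\|_\infty\lesssim\|w(\psi-\varphi)\|_\infty .$$

*Proof.* Let $\mathcal B=\{\|U-U_*\|\le\|U_*\|+1\}$, and take $\varepsilon_0\le1$. For distinct $U,U'\in\mathcal B$, the functions $H$, $H'$ and $(H-H')/\|U-U'\|$ satisfy the bounds in Lemma 5. By bilinearity, the bounded family
$$(\Psi_\psi U-\Psi_\psi U')/\|U-U'\|$$
is therefore relatively compact in $\mathcal L$.

Take cutoffs exhausting $\Omega\times\mathbb R^3$, each followed by mollification at a sufficiently small scale. The resulting operators $P$ take values in $C_c^\infty(\Omega\times\mathbb R^3)$ and have norm at most $2$ for both $\|\cdot\|$ and $\|\cdot\|_{\mathcal L}$. They converge to the identity strongly on $\mathcal L$, hence uniformly on the family above.

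Let $\Theta_\psi$ be the map $U_n\mapsto U_{n+1}$. By (3.3) and (2.3),
$$\|\Theta_\psi U-\Theta_\psi U'\|\le C\|(1-P)(\Psi_\psi U-\Psi_\psi U')\|_{\mathcal L},$$
with $C$ independent of $P$. Choose $P$ so that the right side is at most $\frac12\|U-U'\|$.

Since $\Theta_\varphi U_*=U_*$, (3.3) also gives $\|\Theta_\psi U_*-U_*\|\lesssim\|w(\psi-\varphi)\|_\infty$. For small $\varepsilon_0$, the map $\Theta_\psi$ is thus a contraction of $\mathcal B$. Its fixed point lies within $C\|w(\psi-\varphi)\|_\infty$ of $U_*$. The first line of (3.3) finishes the proof. ∎

Now let $1\le l\le k$ and $|U|_0=|U|$. Suppose that for $1\le j\le l$ we are given a pointwise norm $|U|_j(z)\ge|U|(z)$ on the derivatives of order at most $j$. We require it to be equivalent to $\sum_{|\alpha|\le j}|\partial^\alpha U(z)|$, uniformly on compact subsets of $\Omega\times\mathbb R^3$. Put $\|U\|_j=\operatorname{ess\,sup}|U|_j$.

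Let $\mathcal X_l\supset C_c^\infty$ be a linear space of $W^{l,\infty}_{\rm loc}$ pairs with $\|U\|_l<\infty$. Let $\psi$ range over a family of data as in Lemma 6, each with an associated number $A=A(\psi)\ge1$.

**Proposition 7.** Suppose that whenever $U\in\mathcal X_l$ and $\|U\|_{l-1}\le R$, we have $\Psi_\psi U\in\mathcal X_l$ and the following bounds, with constants that may depend on $R$ but not on $U$ or $\psi$.

**(a)** $|\Psi_\psi U|_l\lesssim A+\mathcal K\mathcal S|U|_l$.

**(b)** For $x$ in any compact subset of $\Omega$, the quantity $w|\partial^\alpha\mathcal T_\psi U|$ is $O(1)$ if $|\alpha|<l$, and $O(A+\|U\|_l)$ if $|\alpha|=l$.

If $U_n$, $W_n$ and $\Psi_\psi W_n$ are uniformly bounded in $\|\cdot\|_{l-1}$, then they are $O(A)$ in $\|\cdot\|_l$.

*Proof.* We first claim that for every $\varepsilon>0$ and all such $U,\psi$,
$$\big\||\Psi_\psi U|_l\big\|_{\mathcal L}\le\varepsilon(A+\|U\|_l)+C_{\varepsilon,R}.\tag{3.5}$$
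Put $T=A+\|U\|_l$. By (a), $\|\Psi_\psi U\|_l\lesssim T$. So if (3.5) fails, it fails along a sequence with $T\to\infty$.

Let $H=\mathcal T_\psi U$. By (b) and the differentiated equation $v\cdot\nabla_xH=G-\tilde\nu H$, Lemma 5 applies to $\partial^\alpha H$ for $|\alpha|<l$, and to $\partial^\alpha H/T$ for $|\alpha|=l$. By translation invariance, all derivatives in $(x,v)$ obey the Leibniz rule on $Q_+$ and commute with $\nu$. Hence the derivatives of $\Psi_\psi U/T$ of order at most $l$ converge, along a subsequence, almost everywhere and in $L^1_{\rm loc}$.

Their limits vanish, because $\|\Psi_\psi U/T\|\to0$. Bounded convergence gives $|\Psi_\psi U|_l/T\to0$ in $\mathcal L$, a contradiction. This proves (3.5).

All the iterates lie in $\mathcal X_l$. We have $W_n=\Psi_\psi U_n+P(U_*-\Psi_\psi U_n)$, and the last term is bounded in $\|\cdot\|_l$. Applying (a) twice, then (2.3) and (3.5), gives
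$$\|U_{n+1}\|_l\le CA+C\big\||W_n|_l\big\|_{\mathcal L}\le\tfrac12\|U_n\|_l+C'A .$$
Thus $\|U_n\|_l\le2C'A$. The other two bounds follow from (a). ∎

## 4. Proofs of Theorem 1 and Corollary 3

**Step 1: geometry.** The function $t_b$ is locally Lipschitz for $v\ne0$. Let $n$ be the outer unit normal of a supporting plane at $x_b$, and put
$$D=n\cdot(x_b-x)=t_b|n\cdot v|\ge d(x).$$
The exit time from the supporting half-space bounds $t_b$ from above, with equality at $z$. Hence, almost everywhere,
$$|\nabla_zt_b|\le(1+t_b)\,t_b/D .$$

Put $B=\min(1,\langle v\rangle t_b)/D$. Then $B\le1/d$ and $B\le\langle v\rangle/|n\cdot v|$. The solid angle formula gives
$$\int B\,d\mu\lesssim\int_{S^2}\frac{d\omega}{|n\cdot\omega|}=\int_{\partial\Omega}\frac{dS(y)}{|x-y|^2}\lesssim1+|\log d|.$$
The last step uses that, by convexity, the part of $\partial\Omega$ in a ball of radius $R$ has area at most $4\pi R^2$. By (2.2),
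$$\mathcal KB\lesssim d^{-1+1/p}(1+|\log d|)^{1/p}\lesssim d^{-\theta}.\tag{4.1}$$
Since $d$ is concave, we also have
$$d(x-sv)\ge(1-s/t_b)\,d(x).\tag{4.2}$$

**Step 2: Lipschitz data.** Define
$$|U|_1=|U|+d^\theta\,\frac{w|\nabla_zG|+|\nabla_z\nu|}{\langle v\rangle}.$$
Let $\mathcal X_1$ consist of the locally Lipschitz pairs with $\|U\|_1<\infty$. Let $\psi\in C^1(\mathbb R^6)$ be as in Lemma 6, with $w|\nabla\psi|\le A$. We claim that, for $U\in\mathcal X_1$ with $\|U\|\le R$, the function $H=\mathcal T_\psi U$ satisfies
$$w|\nabla_zH|\lesssim A(1+B)+d^{-\theta}\mathcal S|U|_1 .\tag{4.3}$$

To compare $H$ at two nearby points, split the integrals in (3.1) at the smaller exit time $t$. The parts beyond $t$ contribute $O(\langle v\rangle e^{-2ct}|\Delta t_b|/w)$. On $[0,t]$, by (4.2), the difference quotients of $G$ and $\tilde\nu$ are bounded, locally in $z$, by a multiple of $(1-s/t)^{-\theta}$. This bound is uniformly integrable. So $H$ is locally Lipschitz for $v\ne0$, and for almost every $z$ we may differentiate under the integrals.

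By (3.2), the terms from $\psi(x_b,v)$ and from the endpoint contribute to $w|\nabla H|$ at most
$$CA\,(1+t_b+\langle v\rangle|\nabla t_b|)\,e^{-2ct_b}\lesssim A(1+B).$$
The remaining terms contribute at most
$$C\int_0^{t_b}(1+s)e^{-2cs}\big(w|\nabla G|+|\nabla\tilde\nu|\big)(x-sv,v)\,ds\lesssim1+d^{-\theta}\mathcal S|U|_1 .$$
This proves (4.3). The bound also extends $H$ across $v=0$ as a locally Lipschitz function.

Condition (b) of Proposition 7 follows from (4.3). Condition (a) follows from the Leibniz rule, (4.3) and (4.1). Therefore $\|U_n\|_1\lesssim A$. Using (4.3) again and letting $n\to\infty$,
$$w|\nabla_zF_\psi|\lesssim A/d .\tag{4.4}$$

**Step 3: Hölder data.** Extend $w\varphi$ to a $\beta$-Hölder function on $\mathbb R^6$ and truncate it at $\pm A_0/\langle v\rangle$. Mollify at scale $t\le1$ and divide by $w$. The resulting function $\psi_t$ satisfies
$$\|w(\psi_t-\varphi)\|_\infty\lesssim t^\beta,\qquad w|\nabla\psi_t|\lesssim t^{\beta-1}.$$
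For $t$ below a fixed small constant, Lemma 6 and (4.4) give
$$w|F-F_{\psi_t}|\lesssim t^\beta,\qquad w|\nabla F_{\psi_t}|\lesssim t^{\beta-1}/d .$$
In particular, $F$ is continuous.

Let $h=|z_1-z_2|$, $\delta=\min_id(x_i)$ and $t=h/\delta$. We may assume that $t$ and $h$ are small, since otherwise (H) suffices.

If $h\langle v_1\rangle\ge1$, then (H) gives $|(wF)(z_i)|\lesssim h\lesssim t^\beta$.

Otherwise, $w\approx w(v_1)$ on the segment $[z_1,z_2]$, and $|w(v_1)-w(v_2)|\lesssim h\langle v_1\rangle w(v_1)$. Also $d\ge\delta$ on this segment. Hence
$$|(wF)(z_1)-(wF)(z_2)|\lesssim h+t^\beta+t^{\beta-1}h/\delta\lesssim t^\beta .$$
Theorem 1 is proved. ∎

**Proof of Corollary 3.** Take $w=e^{|v|^2/4}$. Then $wF$ is a constant multiple of $M^{1/2}+f$, and (H) follows from the smallness of $w_1f$. The regularity assertions follow from Theorem 1 and from Theorem 2, which is proved in Section 5.

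For optimality, write the equation as $v\cdot\nabla_xf+\nu(M)f-K_Mf=\mathcal N(f,f)$. We use two estimates from [WW, Lemma 4 and Proposition 11]:

- $\|\nu(M)^{-1}w_1\mathcal N(f,f)\|_\infty\lesssim\|w_1f\|_\infty^2$.
- The solution $g$ of the linearized equation with source $h$ and zero in-flow data satisfies $\|w_1g\|_\infty\lesssim\|\nu(M)^{-1}w_1h\|_\infty$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/4,\infty)$. For $|v_0|\le1$ and small $\varepsilon,\sigma$, let
$$f_0=\varepsilon\chi(|v-v_0|/\sigma),\qquad J=f_0e^{-\nu(M)t_b}.$$
Estimate (2.2), applied with the weight $e^{|v|^2/2}$, gives $|K_MJ|\lesssim\varepsilon\sigma^{3/p}\langle v\rangle M^{1/2}$. Applying the two estimates above to $g=f-J$ yields
$$\|f-J\|_\infty\lesssim\varepsilon\sigma^{3/p}+\varepsilon^2 .$$

First take $|v_0|=1$ and $\varepsilon=\sigma^\beta$. The data are then uniformly $\beta$-Hölder. At any fixed $x$, however, $f(x,v_0)-f(x,(1+\sigma)v_0)\gtrsim\sigma^\beta$ as $\sigma\to0$. So the exponent is optimal.

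Next take $v_0=0$, and fix $\varepsilon,\sigma$ so that $\|f-J\|_\infty\le\varepsilon/10$. Letting $v\to0$ gives $|f(x,0)|\le\varepsilon/10$. For $x$ near $\partial\Omega$, let $v$ point from the nearest boundary point to $x$, with $|v|=C_1d(x)$. Then $t_b=1/C_1$. For a large fixed $C_1$ and all small $d(x)$, we get $f(x,v)-f(x,0)\ge\varepsilon/2$. So the weight is optimal. ∎

## 5. Proof of Theorem 2

### 5.1 The scales

Normalize $\rho\le1$; note that $\rho\approx d$ in $\Omega$. Cover $\overline\Omega$ by finitely many charts. Each has coordinates $y=(y_1,y_2,y_3)$ and an orthonormal frame $e_1,e_2,e_3$, smooth near its closure. There are two kinds:

- A *boundary chart* has $y_3=\rho$ and $e_3=\nabla\rho/|\nabla\rho|$.
- An *interior chart* has closure contained in $\Omega$.

Put $\xi_i=e_i(x)\cdot v$, $\xi_\parallel=(\xi_1,\xi_2)$ and $r=|v|$. Define
$$m_\parallel=r\min(r,1),\qquad m_\perp=r\min(r,\sqrt\rho),$$
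$$\lambda_\parallel=|\xi_\parallel|+m_\parallel+\rho^2,\qquad\lambda_\perp=|\xi_3|+m_\perp+\rho^2 .$$
Attach the scales $\lambda=(1,1,\rho,\lambda_\parallel,\lambda_\parallel,\lambda_\perp)$ to the coordinates $(y,\xi)$, and set
$$|f|_l(z)=\sum_{|\alpha|\le l}\lambda(z)^\alpha\,|\partial^\alpha_{y,\xi}f(z)|,$$
maximized over the charts containing $x$.

Let $X=v\cdot\nabla\rho$ and $Y=v\times\nabla\rho$. In every chart,
$$\lambda_\perp\approx|X|+m_\perp+\rho^2,\qquad\lambda_\parallel\approx|Y|+m_\parallel+\rho^2.\tag{5.1}$$
In an interior chart, both are comparable to $\langle v\rangle$.

Since $\rho(r+\rho)\lesssim m_\perp+\rho^2\le\min(\lambda_\parallel,\lambda_\perp)$, the chain rule gives
$$\rho^{|i|}\big(\rho(r+\rho)\big)^{|j|}\,|\partial_x^i\partial_v^jf|\lesssim|f|_{|i|+|j|}.\tag{5.2}$$

For pairs put $|U|_l=(w|G|_l+|\nu|_l)/\langle v\rangle$. Let $\mathcal X_l$ consist of the pairs that are $C^l$ for $v\ne0$ and have $\|U\|_l<\infty$. By (5.2), such pairs are $W^{l,\infty}_{\rm loc}$ across $v=0$.

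### 5.2 Collisions preserve the scales

**Lemma 8.** Let $f,g$ be $C^l$ for $v\ne0$, with $w|f|_l$ and $w|g|_l$ bounded. Then $Q_+(f,g)$ and $\nu(f)$ are $C^l$, and
$$|Q_+(f,g)|_l(x,v)\lesssim\sum_{i+j\le l}\int\langle v_*\rangle^lV^{\gamma-1}|f|_i(x,v')\,|g|_j(x,v_*')\,d\pi,$$
$$|\nu(f)|_l(x,v)\lesssim\int V^\gamma|f|_l(x,v_*)\,dv_* .$$

*Proof.* The $C^l$ regularity follows from translation invariance, (5.2) and dominated convergence. By the assumption on $b$, the kernel $K=2V^{\gamma-1}b_0(|u|^2/V^2)$ is smooth and homogeneous of degree $\gamma-1$ on $\mathbb R^6\setminus\{0\}$.

Fix a chart and a point $z_0$ with $v\ne0$. By orthogonal invariance, $Q_+$ and $\nu$ act on $\xi$ by their usual formulas, with $y$ as a parameter. So in this proof we write $v$ for $\xi$. In the vector fields below, $\rho$, $m_1=m_2=m_\parallel$ and $m_3=m_\perp$ are constants, frozen at $z_0$. Let $\chi$ be the cutoff of Section 4.

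**Step 1: reduction.** Call the following fields *symmetries*:
$$\partial_{y_1},\quad\partial_{y_2},\quad\rho\partial_{y_3},\quad\rho^2\partial_{v_i},\quad \mathsf D=v\cdot\nabla_v,\quad \mathsf R=v_1\partial_{v_2}-v_2\partial_{v_1}.$$
Each symmetry $Z$ satisfies
$$ZQ_+(f,g)=Q_+(Zf,g)+Q_+(f,Zg)+c_ZQ_+(f,g),\qquad Z\nu(f)=\nu(Zf)+c_Z\nu(f),$$
where $c_{\mathsf D}=3+\gamma$, and $c_Z=0$ otherwise. Moreover $|Zf|_i\lesssim|f|_{i+1}$ in this chart, at every point over $x_0$.

Put $\mathsf N=v_3\partial_{v_3}$. Call the tangential block *small* if $|v_\parallel|\le m_\parallel+\rho^2$ at $z_0$. Call the normal block *small* if $|v_3|\le m_\perp+\rho^2$ at $z_0$. For each small block, take the fields $(m_i+\rho^2)\partial_{v_i}$ of that block. Then add:

- nothing, if both blocks are small;
- $\mathsf D$, if only the tangential block is small;
- $\mathsf D,\mathsf R$, if only the normal block is small;
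- $\mathsf N,\mathsf D,\mathsf R$, if neither is small.

Finally add the three spatial symmetries. This gives an ordered list of six fields.

Center the coordinates at $z_0$ and divide them by $\lambda(z_0)$. In these coordinates the six fields are affine with bounded coefficients. Their values at $z_0$ form a matrix with bounded inverse. By induction on the order, each rescaled derivative of order at most $l$ at $z_0$ is a bounded linear combination of ordered products of at most $l$ of these fields.

In each product the symmetries act first, and the identities above dispose of them. It therefore suffices to prove the asserted bounds for $\mathsf N^j$, when $v_3\ne0$ and $v_\parallel\ne0$, and for $m^\alpha\partial_v^\alpha$. In these bounds $l$ is replaced by $j$ and by $|\alpha|$ respectively.

**Step 2: the operator $\mathsf N^j$.** We must differentiate $Q_+(f,g)(v_\parallel,e^tv_3)$ in $t$ at $t=0$. Put
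$$\chi_1=\chi(|v_3'|/|v_3|),\qquad\chi_2=\chi(|v_{*3}'|/|v_3|),\qquad\chi_3=\chi(|v_\parallel'|/|v_\parallel|).$$
Split the integral into five pieces. In each, as $v_3$ is replaced by $e^tv_3$, make the indicated change of variables. The stated inequality holds on the support of that piece.

1. Cutoff $(1-\chi_1)(1-\chi_2)$. Keep $u,\eta$ fixed. Here $|v_3|\lesssim\min(|v_3'|,|v_{*3}'|)$.
2. Cutoff $\chi_1(1-\chi_2)$. Use $(u_3,\eta_3)\mapsto(e^tu_3,e^{-t}\eta_3)$. Here $|v_3|+|\eta_3|\lesssim|v_{*3}'|$.
3. Cutoff $(1-\chi_1)\chi_2$. Use $(u_3,\eta_3)\mapsto(e^{-t}u_3,e^t\eta_3)$. Here $|v_3|+|u_3|\lesssim|v_3'|$.
4. Cutoff $\chi_1\chi_2(1-\chi_3)$. Use $(u_3,\eta_3,u_\parallel)\mapsto(e^tu_3,e^t\eta_3,e^{2t}u_\parallel)$. Here $|u_\parallel|\lesssim|v_\parallel'|$.
5. Cutoff $\chi_1\chi_2\chi_3$. Use $(u_3,\eta_3,\eta_\parallel)\mapsto(e^tu_3,e^t\eta_3,e^{2t}\eta_\parallel)$. Here $|\eta_\parallel|\lesssim|v_{*\parallel}'|$.

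Only the last inequality needs explanation. On that piece $|v'|\le r/4$ and $|v_{*3}'|\le|v_3|/4$. So (2.1) forces $|v_{*\parallel}'|\ge|v_\parallel|/4$.

Each substitution multiplies $u\cdot\eta$ by $1$ or $e^{2t}$. It therefore multiplies $d\pi$ by a fixed power of $e^t$.

By the listed inequalities, every $t$-derivative of a normal or tangential block of $v$, $v'$ or $v_*'$ is bounded by a constant times the modulus of that block. Every $t$-derivative of $(u,\eta)$ is $O(V)$. It follows that:

- derivatives of the cutoffs are bounded;
- derivatives of $K$ are $O(V^{\gamma-1})$;
- $|\partial_t^i[f(v')]|\lesssim|f|_i(v')$, and likewise for $g(v_*')$.

These bounds are locally uniform in $t$, so Gaussian decay justifies differentiation under the integral. This proves the estimate for $Q_+$. For $\nu$, the single substitution $v_{*3}\mapsto e^tv_{*3}$ works in the same way.

**Step 3: the operator $m^\alpha\partial_v^\alpha$.** Now put $\chi_1=\chi(|v'|/|v|)$ and $\chi_2=\chi(|v_*'|/|v|)$. By (2.1), on the support of $\pi$,
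$$1=(1-\chi_1)(1-\chi_2)+\chi_1+\chi_2 .$$

In the first piece, differentiate with $u,\eta$ fixed. A derivative of a cutoff costs $O(1/r)$, and $m_i\le r$. Since $|v'|,|v_*'|\gtrsim r$ on this piece, $m_i$ is bounded by a constant times the corresponding scale at $v'$ and at $v_*'$. This gives the required bound.

The other two pieces are symmetric, so consider $\chi_1$. Use $v',v_*'$ as integration variables, so that
$$d\pi=\delta(\phi)\,dv'\,dv_*',\qquad\phi=(v'-v)\cdot(v_*'-v).$$
On this piece $V\gtrsim r$, $r\lesssim|v_*'|\lesssim V$, and $|u\cdot v|\ge3r^2/4$. Put $\mathsf D_*=v_*'\cdot\nabla_{v_*'}$. Since $\nabla_v\phi=-(u+\eta)$ and $\nabla_v^2\phi=2I$,
$$\partial_v^\alpha[\chi_1K\delta(\phi)]=\sum_{j\le|\alpha|}a_j\,\delta^{(j)}(\phi),\qquad|\mathsf D_*^{\,i}a_j|\lesssim V^{\gamma-1}V^jr^{j-|\alpha|}\quad(i\ge0).$$
From $\mathsf D_*\phi=\phi+u\cdot v$ and $\phi\,\delta^{(j+1)}(\phi)=-(j+1)\delta^{(j)}(\phi)$ we obtain
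$$\delta^{(j+1)}(\phi)=\frac{(\mathsf D_*+j+1)\,\delta^{(j)}(\phi)}{u\cdot v}.$$
The denominator does not depend on $v_*'$.

Integrate by parts in $v_*'$, and use $|\mathsf D_*^{\,j}g|\lesssim|g|_j$ and $V\gtrsim r$. The $\partial_v^\alpha$ derivative of this piece is then bounded by
$$C\int V^{\gamma-1}(V/r^2)^{|\alpha|}\,|f(v')|\,|g|_{|\alpha|}(v_*')\,d\pi .$$
Finally $m_iV/r^2\lesssim V/\langle v\rangle\lesssim\langle v_*\rangle$, which gives the estimate for $Q_+$.

For $\nu$, split with $\chi(|v_*|/|v|)$. On the support of this cutoff keep $v_*$ fixed; each derivative then costs $O(1/r)$. On the complementary piece keep $v_*-v$ fixed, and argue as for the first piece above. ∎

### 5.3 Transport preserves the scales

**Lemma 9.** Let $1\le l\le k$, $U\in\mathcal X_l$ and $\|U\|_{l-1}\le R$. Then $H=\mathcal T_\varphi U$ is $C^l$ for $v\ne0$. With constants depending on $R$,
$$w|H|_{l-1}\lesssim1,\qquad w|H|_l\lesssim1+\mathcal S|U|_l .$$

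*Proof.* Fix $z_0=(x_0,v_0)$ with $r=|v_0|>0$. Let $t_0=t_b(z_0)$, $t_1=t_b(x_0,-v_0)$ and $\rho_0=\rho(x_0)$. For $0\le\sigma\le t_0$ put
$$z_\sigma=(x_0-\sigma v_0,v_0),\qquad L=1+\sigma,\qquad\kappa=r^2(t_0+t_1),\qquad\kappa_1=\min(\kappa,r^2).$$

**Step 1: the scales along the chord.** The function $s\mapsto\rho(x_0+sv_0)$ vanishes at $-t_0$ and $t_1$. Its second derivative is comparable to $-r^2$. Hence
$$\rho(x_0-\sigma v_0)\approx r^2(t_0-\sigma)(t_1+\sigma),\qquad\kappa\approx|X|+r\sqrt\rho\ \text{ along the chord}.\tag{5.3}$$
The second relation is the velocity lemma of [G, GKTT]. It holds because $|X|\lesssim\kappa$, while the maximum of $\rho$ on the chord is comparable to $\kappa^2/r^2$ and is at most $\rho+CX^2/r^2$.

In particular $\kappa\lesssim r$. By (5.1), along the chord
$$\lambda_\perp\approx|X|+\kappa_1+\rho^2,\qquad\kappa_1\lesssim m_\parallel .$$
Also $\sigma r\lesssim1$ and $\sigma r^2\le L\kappa_1$. Between $z_0$ and $z_\sigma$, the quantities $X$ and $Y$ change by $O(\sigma r^2)$. The function $\rho$ changes by $O(\sigma r)$, and $(\sigma r)^2\le L^2\kappa_1$. Therefore
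$$\lambda_\perp(z_0)\lesssim L^2\lambda_\perp(z_\sigma),\qquad\lambda_\parallel(z_0)\lesssim L^2\lambda_\parallel(z_\sigma).\tag{5.4}$$

**Step 2: the exit time.** For a function $f$ defined near $z_0$, write $f\prec A$ if $|f|_k(z_0)\le CL^CA$. Such bounds multiply. If $f\prec1$ and $f(z_0)$ lies in a fixed compact set, then any fixed smooth function of $f$ is also $\prec1$. From the definitions,
$$x\prec1,\qquad\rho\prec\rho_0,\qquad v\prec r+\rho_0^2,\qquad X\prec\lambda_\perp(z_0),\qquad Y\prec\lambda_\parallel(z_0).$$
Taylor's formula gives
$$\rho(x-sv)=\rho(x)-sX+s^2\mathfrak q,\qquad X(x-sv,v)=X+s\mathfrak q,\qquad Y(x-sv,v)=Y+s\mathfrak q.\tag{5.5}$$
Here each $\mathfrak q$ is a quadratic form in $v$, with coefficients smooth in $(x,x-sv)$.

Suppose $\sigma\ge t_0/2$. Then $\rho_0\lesssim t_0\kappa\lesssim L\kappa$. It follows that $X\prec\kappa$ and $v\prec r$. By (5.5) and $t_0r^2\le\kappa$, the function
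$$(z,h)\mapsto\frac{\rho(x-ht_0v)}{t_0\kappa}$$
has derivatives $O(L^C)$ at $(z_0,1)$, where the $z$-derivatives are scaled by $\lambda(z_0)$. Its $h$-derivative there is $-X(z_{t_0})/\kappa\approx-1$. Implicit differentiation gives
$$t_b\prec t_0\qquad\text{when }\sigma\ge t_0/2.\tag{5.6}$$

**Step 3: parametrizing nearby rays.** Define
$$S_\sigma(z)=\sigma+(2\sigma/t_0-1)_+\,(t_b(z)-t_0),\qquad\Phi_\sigma(z)=(x-S_\sigma(z)v,\ v).$$
For $z$ near $z_0$, the map $\sigma\mapsto S_\sigma(z)$ is an increasing bijection from $[0,t_0]$ onto $[0,t_b(z)]$. Also $\Phi_\sigma(z_0)=z_\sigma$. By (5.6), $S_\sigma\prec\sigma$ and $\partial_\sigma S_\sigma\prec1$. We claim that
$$|f\circ\Phi_\sigma|_j(z_0)\lesssim L^C|f|_j(z_\sigma)\qquad(j\le k,\ \sigma<t_0).\tag{5.7}$$
By the chain rule, it suffices to show that each coordinate of $\Phi_\sigma$, in a chart at $z_\sigma$, is $\prec$ its scale at $z_\sigma$.

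First, $x-S_\sigma v\prec1$. This handles $y_1,y_2$. Together with $v\prec\langle v_0\rangle$, it handles all coordinates of an interior chart.

Next, $\sigma(r+\rho_0^2)^2\lesssim L(\kappa_1+\rho_0^2)$. So (5.5) gives
$$X\circ\Phi_\sigma\prec\lambda_\perp(z_0),\qquad Y\circ\Phi_\sigma\prec\lambda_\parallel(z_0).\tag{5.8}$$
In a boundary chart, $\xi_3=X/|\nabla\rho|$, and $\xi_\parallel$ is linear in $Y$ with smooth coefficients. Thus (5.8) and (5.4) handle the velocity coordinates.

It remains to treat $y_3=\rho$. If $\sigma\le t_0/2$, then $S_\sigma=\sigma$. By (5.5), $\rho(x-\sigma v)\prec\rho_0+\sigma\kappa$. By (5.3),
$$\rho_0+\sigma\kappa\lesssim r^2t_0(t_1+\sigma)\lesssim\rho(x_0-\sigma v_0).$$
If $\sigma\ge t_0/2$, then
$$t_b-S_\sigma=(t_0-\sigma)(2t_b/t_0-1)\prec t_0-\sigma .$$
Also $X(x_b,v)\prec\kappa$, by (5.8) at the endpoint. Expanding $\rho$ about $x_b$, where it vanishes, gives
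$$\rho(x-S_\sigma v)\prec(t_0-\sigma)\kappa\lesssim\rho(x_0-\sigma v_0).$$
This proves (5.7).

**Step 4: the estimate.** In this parametrization,
$$H=\varphi(x_b,v)E_{t_0}+\int_0^{t_0}E_\sigma\,(G\circ\Phi_\sigma)\,\partial_\sigma S_\sigma\,d\sigma,\qquad E_\sigma=\exp\left(-\int_0^\sigma(\tilde\nu\circ\Phi_s)\,\partial_sS_s\,ds\right).$$
For $z$ near $z_0$, the function $\rho(x-S_\sigma v)$ is $t_0-\sigma$ times a positive smooth function of $z$, uniformly in $\sigma$. The velocity scales are bounded below along these rays. So the derivatives of the integrands are bounded locally in $z$, uniformly in $\sigma$. Hence $H$ is $C^l$ near $z_0$, and we may differentiate under the integrals.

We have $|\tilde\nu|_{l-1}\lesssim\langle v\rangle$, $|\tilde\nu|_l\lesssim\langle v\rangle(1+|U|_l)$, and $\langle v_0\rangle\sigma\lesssim L$. By (5.7) and (3.2), at $z_0$,
$$|E_\sigma|_{l-1}\lesssim L^Ce^{-2c\sigma},$$
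$$|E_\sigma|_l\lesssim L^Ce^{-2c\sigma}\left(1+\langle v_0\rangle\int_0^\sigma|U|_l(z_s)\,ds\right)\lesssim L^Ce^{-c\sigma}\big(1+\mathcal S|U|_l(z_0)\big).$$
At the endpoint, $x_b\prec1$ and $v\prec\langle v_0\rangle$. The hypothesis on the data therefore gives $\varphi(x_b,v)\prec1/w(v_0)$.

Now apply the Leibniz rule, using (5.7) for $G$. The exponentials absorb all powers of $L$, and $\langle v_0\rangle\int_0^{t_0}e^{-c\sigma/2}d\sigma\lesssim1$. This yields both asserted bounds. ∎

### 5.4 Conclusion

Take $\psi=\varphi$ and $A=1$, and let $1\le l\le k$. Lemma 9 and (5.2) give condition (b) of Proposition 7.

In each term of Lemma 8, at most one factor has order $l$. So, for $U\in\mathcal X_l$ with $\|U\|_{l-1}\le R$, Lemmas 8 and 9 give $\Psi_\varphi U\in\mathcal X_l$ and
$$|\Psi_\varphi U|_l\lesssim\mathcal K(1+w|H|_l)\lesssim1+\mathcal K\mathcal S|U|_l .$$
This is condition (a).

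The sequences (3.4) are bounded in $\|\cdot\|_0$ by Lemma 6. Applying Proposition 7 for $l=1,\dots,k$ in turn gives $\sup_n\|U_n\|_k<\infty$. By Lemma 9, $w|\mathcal T_\varphi U_n|_k\le C$. By (5.2), the functions $\mathcal T_\varphi U_n$ therefore satisfy the estimate of Theorem 2, uniformly in $n$.

By Lemma 6 they converge uniformly to $F$. The estimate passes to the weak derivatives of the limit. ∎

## References

- [C] I-K. Chen, *Regularity of stationary solutions to the linearized Boltzmann equations*, SIAM J. Math. Anal. 50 (2018); arXiv:1604.03653.
- [CHK] I-K. Chen, C.-H. Hsia, D. Kawagoe, *On the existence and regularity of weakly nonlinear stationary Boltzmann equations: a Fredholm alternative approach*, arXiv:2501.02419.
- [CJ] H. Chen, J. Jin, *Stationary Vlasov–Poisson–Boltzmann system in a convex domain*, arXiv:2606.04960.
- [CK] H. Chen, C. Kim, *Regularity of stationary Boltzmann equation in convex domains*, Arch. Ration. Mech. Anal. 244 (2022); arXiv:2006.09279.
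- [G] Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010).
- [GKTT] Y. Guo, C. Kim, D. Tonon, A. Trescases, *Regularity of the Boltzmann equation in convex domains*, Invent. Math. 207 (2017).
- [GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).
- [HR] J. K. Hale, G. Raugel, *Regularity, determining modes and Galerkin methods*, J. Math. Pures Appl. 82 (2003).
- [K] D. Kawagoe, *$H^s_x$ regularity of solutions to the stationary Boltzmann equation with the incoming boundary condition*, arXiv:2507.18211.
- [L] P.-L. Lions, *Compactness in Boltzmann's equation via Fourier integral operators and applications I*, J. Math. Kyoto Univ. 34 (1994).
- [WW] K.-C. Wu, K.-H. Wang, *Hölder regularity of solutions of the steady Boltzmann equation with soft potentials*, arXiv:2409.12513.
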